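\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FZ}{\mathcal F_{\mathbb Z}^p}
\newcommand{\Fphi}{\mathcal F_{\mathbb Z,\phi}^p}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title[Dipoles and singular $L^p$-bundles]{Dipoles and the Plateau problem for singular $L^p$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petrache showed that the $L^p$-energy has a minimizer among the weak $U(1)$-curvatures on the $3$-ball with a given boundary trace. We give an elementary proof. A count on dyadic cubes writes the charge of such a curvature as a controlled number of Dirac masses plus dipoles of small total length. Slicing this identity gives one formula, from which both the integrality of weak limits and the preservation of the trace follow.
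\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In supercritical dimensions, bundles of bounded Yang--Mills energy can develop topological singularities, and the direct method has to be carried out in a class which allows for them. For the group $U(1)$ in dimension $3$, such a class was proposed by Kessel and Rivi\`ere \cite{KR}. Petrache and Rivi\`ere \cite{PR} proved that it is weakly closed. Petrache \cite{P} then defined a boundary trace and solved the corresponding Plateau problem. This note gives a short proof of his theorem, including the closure results on which it rests.

\subsection{Weak $U(1)$-bundles and their slices}
Throughout, $1<p<\infty$ and $B$ is the open unit ball of $\R^3$. We identify a $2$-form $F$ with the vectorfield $X$ such that $F(U,V)=X\cdot(U\times V)$, so that integrals of $F$ are fluxes of $X$. The Plateau problem is posed in \cite[Section 5]{P} in the following class.

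\begin{definition}\label{class}
A vectorfield $X\in L^p(B,\R^3)$ belongs to $\FZ(B)$ if it has \textbf{integer flux through generic bilipschitz spheres}: for each bilipschitz embedding $\Psi:S^2\times[-1,1]\to B$, the flux through $\Psi(S^2\times\{t\})$ is an integer for almost every $t$.
\end{definition}

One gets the same class by testing on cubes only, as in \cite{C,CG}; see Proposition \ref{equiv}. The variant with round spheres only is discussed in Section \ref{round}.

The slices of $X\in\FZ(B)$ are the functions
$$
h_r(\omega):=r^2X(r\omega)\cdot\omega,\qquad\omega\in S^2.
$$
For almost every $r$ they lie in $\mathcal Y:=\{h\in L^p(S^2):\int_{S^2}h\in\Z\}$.

\begin{definition}[\cite{PR,P}]\label{distance}
For $h,h'\in\mathcal Y$, the \textbf{slice distance} $d(h,h')$ is the infimum of $\|\alpha\|_{L^p}$ over all representations
\begin{equation}\label{competitor}
\int_{S^2}(h-h')f=\int_{S^2}\alpha\cdot\nabla f+\langle\partial I,f\rangle+\sum_{i=1}^mn_if(q_i)\qquad\text{for all }f\in C^\infty(S^2).
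\end{equation}
Here $\alpha$ is a tangent vectorfield, $I$ is an integer rectifiable $1$-current of finite mass on $S^2$, $n_i\in\Z$ and $q_i\in S^2$. For $\phi\in\mathcal Y$, the class $\Fphi(B)$ consists of the $X\in\FZ(B)$ such that $d(h_r,\phi)\to0$ as $r\to1$, outside a null set of radii.
\end{definition}

The symmetry of $d$ and the triangle inequality are immediate, since representations \eqref{competitor} can be negated and added.

\subsection{The Plateau problem}
We consider
\begin{equation}\label{minpb}
\inf\left\{\int_B|X|^p\,dx:\ X\in\Fphi(B)\right\}.
\end{equation}

\begin{theorem}[\cite{P}]\label{main}
Let $\phi\in L^p(S^2)$ have integer degree $k=\int_{S^2}\phi$. If $1<p<3/2$, the infimum \eqref{minpb} is finite and attained. If $p\geq3/2$, it is attained whenever $\Fphi(B)$ is nonempty, and in particular when $k=0$.
\end{theorem}

The range $1<p<3/2$ is the one studied in \cite{PR,P}; it is the range in which a point charge has finite energy.

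\begin{proof}
For $p<3/2$, the field $X(r\omega)=r^{-2}\phi(\omega)\omega$ is in $L^p$ and has divergence $k\delta_0$. For $k=0$ and any $p$, solve $\Delta v=\phi$ on $S^2$ and take a smooth $\chi$ which is $0$ near $0$ and $1$ near $1$. Then
$$
X(r\omega)=\chi(r)r^{-2}\phi(\omega)\omega-\chi'(r)r^{-1}\nabla v(\omega)
$$
is in $L^p$ and has divergence zero. In both cases $h_r=\phi$ for $r$ near $1$, and the flux through almost every cube is an integer. Thus $X\in\Fphi(B)$ by Proposition \ref{equiv}.

If the class is nonempty, a minimizing sequence has a weakly convergent subsequence. Its limit lies in $\Fphi(B)$ by Proposition \ref{trace}, and is a minimizer by lower semicontinuity of the norm.
\end{proof}

\subsection{Relation to earlier proofs}
The proof in \cite{PR,P} follows the theory of currents and scans \cite{AK,HR}. A strong approximation theorem first provides an integer current connecting the singularities. The slices are then viewed as maps into $(\mathcal Y,d)$, and a convergent subsequence is extracted by a maximal function estimate in \cite{PR}, or by equicontinuity in \cite{P}. Finally the $d$-limit must be identified with the weak limit; this uses the representation of vectorfields by $S^1$-valued Sobolev maps from \cite{P1}. Caniato and Gaia \cite{CG} prove the interior closure theorem in all dimensions $n\geq2$, also by strong approximation and a slice distance.

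Here these three steps are replaced by Lemma \ref{dipoles} and by Helly's theorem for functions of one real variable. The point is that an integer $n$ satisfies $|n|\leq|n|^p$. On cubes of side $\ell$ this gains a factor $\ell^{2p-2}$, which is summable over dyadic scales.

Several ingredients have precedents. Counting the bad cubes of a well-chosen grid goes back to Bethuel \cite{B}, and is done for integer fluxes in \cite[Lemma 3.2]{C} and \cite[Section 2.1]{CG}, as a step towards strong approximation. Averaging over translated grids is familiar from the deformation theorem \cite{W}. Sums of dipoles are studied in \cite{BBM,Po}. Compactness by splitting into a bounded part and a small part is used for Jacobians in \cite{JS}. Proposition \ref{holder} is the concentric case of the H\"older estimate of \cite{P}, and the competitor $\alpha$ in its proof comes from \cite{PR}. What we add is to sum the count over all scales, and to deduce from it the strong convergence of the fluxes.

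\subsection{Outline of the paper}
Section \ref{secdip} contains the decomposition into dipoles. In Section \ref{secslices} we slice it, and obtain the interior closure theorem and the H\"older estimate. The trace is treated in Section \ref{secbdry}; the proof of Theorem \ref{main} is complete after Section \ref{secclosed}. Section \ref{round} concerns the definition by round spheres.

\section{Decomposition of the divergence into dipoles}\label{secdip}

All cubes have faces parallel to the coordinate planes. ``Almost every cube'' refers to Lebesgue measure on centers and sidelengths.

\begin{lemma}\label{dipoles}
Suppose that $X\in L^p(B,\R^3)$ has integer flux through almost every cube in $B$. Let $V\Subset B$ be open and let $0<\epsilon<\frac12\dist(V,\partial B)$. Then there are points $c_1,\dots,c_N\in B$, signs $\sigma_i=\pm1$, and at most countably many pairs $a_k,b_k\in B$, such that
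\begin{equation}\label{size}
\epsilon N+\sum_k|b_k-a_k|\leq C_p\,\epsilon^{2p-2}\|X\|_{L^p}^p
\end{equation}
and, for every Lipschitz function $\zeta$ with compact support in $V$,
\begin{equation}\label{decomp}
-\int_BX\cdot\nabla\zeta=\sum_{i=1}^N\sigma_i\zeta(c_i)+\sum_k\big(\zeta(b_k)-\zeta(a_k)\big).
\end{equation}
\end{lemma}

\begin{proof}
Extend $X$ by zero. For a cube $Q$, write $c_Q$ for its center and $n_Q=\int_{\partial Q}X\cdot\nu$. By Fubini's theorem we can fix $\ell\in]\epsilon/2,\epsilon[$ such that, for each $j\geq0$, almost every cube in $B$ of side $\ell_j:=2^{-j}\ell$ has $n_Q\in\Z$.

For $y\in[0,\ell]^3$, let $\mathcal G_j$ be the family of cubes of the grid $y+\ell_j\Z^3$. Let $\mathcal D_0$ consist of the cubes of $\mathcal G_0$ which meet $V$, and let $\mathcal D_j\subset\mathcal G_j$ consist of their subcubes. These cubes lie in $B$, so for almost every $y$ all their fluxes are integers. Denoting by $\mathbb E$ the average over $y$, we have
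\begin{equation}\label{average}
\mathbb E\sum_{Q\in\mathcal G_j}\int_{\partial Q}f=\frac6{\ell_j}\int_{\R^3}f\qquad\text{for }f\geq0.
\end{equation}

\textbf{The count.} For $Q\in\mathcal D_j$, integrality and H\"older's inequality give
$$
|n_Q|\leq|n_Q|^p\leq(6\ell_j^2)^{p-1}\int_{\partial Q}|X|^p.
$$
Therefore $L(y):=\sum_{j\geq0}\ell_j\sum_{Q\in\mathcal D_j}|n_Q|$ satisfies
\begin{equation}\label{count}
\mathbb EL\leq6^p\sum_{j\geq0}\ell_j^{2p-2}\|X\|_{L^p}^p\leq C_p\,\epsilon^{2p-2}\|X\|_{L^p}^p.
\end{equation}

\textbf{The dipoles.} Put $\mu_j:=\sum_{Q\in\mathcal D_j}n_Q\delta_{c_Q}$. The flux of a cube is the sum of the fluxes of its eight children. So, with $\hat Q$ denoting the parent of $Q$,
$$
\mu_j-\mu_{j-1}=\sum_{Q\in\mathcal D_j}n_Q(\delta_{c_Q}-\delta_{c_{\hat Q}}),\qquad|c_Q-c_{\hat Q}|\leq\ell_j.
$$
Write $\mu_0=\sum_{i=1}^N\sigma_i\delta_{c_i}$ with $N=\sum_{Q\in\mathcal D_0}|n_Q|$. Write each term $n_Q(\delta_{c_Q}-\delta_{c_{\hat Q}})$ as a sum of $|n_Q|$ dipoles $\delta_{b_k}-\delta_{a_k}$. Then
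$$
\ell N+\sum_k|b_k-a_k|\leq L(y).
$$
Whenever $L(y)<\infty$, the right side of \eqref{decomp} converges absolutely and equals $\lim_j\langle\mu_j,\zeta\rangle$.

\textbf{The limit.} Fix $\zeta\in C^1_c(V)$. The expression $\langle\mu_j,\zeta\rangle=\sum_{Q\in\mathcal G_j}n_Q\zeta(c_Q)$ is linear in $X$ and makes sense for every $X\in L^1(\R^3,\R^3)$. Each face occurs in it twice, with opposite normals. Grouping these two terms and using \eqref{average}, we get
$$
\mathbb E|\langle\mu_j,\zeta\rangle|\leq3\|\nabla\zeta\|_{L^\infty}\|X\|_{L^1}.
$$
For $X\in C^\infty_c$ we have $n_Q=\int_Q\Div X$, so $\langle\mu_j,\zeta\rangle\to-\int X\cdot\nabla\zeta$ uniformly in $y$. By density, this convergence holds in $L^1(dy)$ for every $X\in L^1$.

Hence, for almost every $y$, identity \eqref{decomp} holds for all $\zeta$ in a countable $C^1$-dense subset of $C^1_c(V)$. Both sides are continuous under uniform convergence with bounded Lipschitz constants, so it then holds for all the stated $\zeta$. Choose such a $y$ with $L(y)\leq\mathbb EL$. Then \eqref{size} follows from \eqref{count}.
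\end{proof}

\section{Convergence and regularity of the slices}\label{secslices}

\subsection{The slicing formula}
Call a Lipschitz function $u:B\to[0,1]$ an \emph{exhaustion} if $\{u\leq t\}$ is compact for every $t<1$. Given an exhaustion $u$ and a Lipschitz function $\psi$ on $B$, consider the weighted flux
$$
S_X(t):=\int_{\{u=t\}}\psi\,X\cdot\frac{\nabla u}{|\nabla u|}\,d\mathcal H^2.
$$
By the coarea formula, $S_X\in L^1(0,1)$ and
\begin{equation}\label{coarea}
\int_0^1g\,S_X\,dt=\int_Bg(u)\,\psi\,X\cdot\nabla u\qquad\text{for }g\in C_c(]0,1[).
\end{equation}

Let $X$ be as in Lemma \ref{dipoles}. Fix $T<1$, apply the lemma with $V=\{u<T\}$, and set $\psi_t:=\psi\,\mathbf 1_{\{u<t\}}$. For any two points $a,b$,
$$
\int_0^1|\psi_t(b)-\psi_t(a)|\,dt\leq|\psi(b)-\psi(a)|+\|\psi\|_{L^\infty}|u(b)-u(a)|.
$$
Thus \eqref{size} gives
\begin{equation}\label{tail}
\int_0^1\sum_k|\psi_t(b_k)-\psi_t(a_k)|\,dt\leq C_{p,u,\psi}\,\epsilon^{2p-2}\|X\|_{L^p}^p.
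\end{equation}
For $g\in C_c(]0,T[)$, insert $\zeta=\int_0^1g(t)\psi_t\,dt=\psi\int_u^1g$ in \eqref{decomp}. By \eqref{coarea} the left side is
$$
\int_0^1g(t)\Big(S_X(t)-\int_{\{u<t\}}X\cdot\nabla\psi\Big)dt.
$$
On the right side, \eqref{tail} lets us exchange sum and integral. As $g$ is arbitrary, for almost every $t\in]0,T[$ we obtain
\begin{equation}\label{formula}
S_X(t)=\int_{\{u<t\}}X\cdot\nabla\psi+\sum_{i=1}^N\sigma_i\psi_t(c_i)+\sum_k\big(\psi_t(b_k)-\psi_t(a_k)\big).
\end{equation}
The three propositions of this section are read off from this formula. For the first, compare \cite[Theorem 1.2]{CG}.

\begin{proposition}\label{equiv}
For $X\in L^p(B,\R^3)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $X\in\FZ(B)$;
\item[(b)] $X$ has integer flux through almost every cube in $B$;
\item[(c)] for each exhaustion $u$, $X$ has integer flux through $\{u=t\}$ for almost every $t$.
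\end{enumerate}
\end{proposition}

\begin{proof}
Applying (a) to families of concentric cubes gives (b). If (b) holds, take $\psi=1$ in \eqref{formula}. For almost every $t$, the right side is an absolutely convergent sum of integers. This gives (c).

Assume (c), and let $\Psi$ be as in Definition \ref{class}. By the Jordan--Brouwer theorem and invariance of domain, the two halves of the collar lie on opposite sides of $\Psi(S^2\times\{0\})$; say $t<0$ is the inner half. Set $u(\Psi(\omega,t))=(1+t)/2$, and extend $u$ by $0$ on the inner side and by $1$ on the outer side. This is an exhaustion whose levels between $0$ and $1$ are the given surfaces, so (a) holds.
\end{proof}

\subsection{Weak convergence of fields gives strong convergence of fluxes}

\begin{proposition}\label{strong}
Let $X_n\in\FZ(B)$ and $X_n\rightharpoonup X$ in $L^p$. Then $S_{X_n}\to S_X$ in $L^1(0,T)$ for all $u,\psi,T$ as above. In particular $X\in\FZ(B)$.
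\end{proposition}

\begin{proof}
The norms $\|X_n\|_{L^p}$ are bounded. Fix a small $\epsilon$ and write \eqref{formula} for each $X_n$. The sum of the first two terms on the right vanishes at $t=0$ and has total variation at most
$$
\|\nabla\psi\|_{L^\infty}\|X_n\|_{L^1}+N\|\psi\|_{L^\infty}.
$$
By \eqref{size} this is bounded in $n$, so by Helly's theorem these functions form a precompact set in $L^1(0,T)$. By \eqref{tail}, the last term has $L^1$-norm at most $C\epsilon^{2p-2}$, with $C$ independent of $n$ and $\epsilon$.

Since $\epsilon$ is arbitrary, $(S_{X_n})$ is totally bounded in $L^1(0,T)$. By \eqref{coarea} it converges to $S_X$ as distributions, hence also in $L^1(0,T)$. For $\psi=1$ the functions $S_{X_n}$ are integer-valued, and so is their limit. Thus $X$ satisfies (c).
\end{proof}

\subsection{H\"older continuity near the boundary}
We now take $u(x)=|x|$ and, for $f\in C^1(S^2)$,
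$$
\psi(x)=\min(1,2|x|)\,f(x/|x|).
$$
With these choices,
\begin{equation}\label{radial}
S_X(t)=\int_{S^2}h_tf\qquad\text{for }1/2<t<1.
\end{equation}

\begin{proposition}\label{holder}
Let $X\in\FZ(B)$. For all $r,s\in]1/2,1[$ outside a null set,
$$
d(h_r,h_s)\leq2\|X\|_{L^p}|r-s|^{1-1/p}.
$$
\end{proposition}

\begin{proof}
It is enough to treat radii below a fixed $T<1$. Fix one decomposition \eqref{decomp} on $V=\{|x|<T\}$. Almost every $t\in]1/2,T[$ has the following properties:
\begin{itemize}
\item $h_t\in\mathcal Y$;
\item only finitely many pairs $a_k,b_k$ have exactly one point in $\{|x|<t\}$, by \eqref{tail} applied to the constant function $1$;
\item \eqref{formula} holds for a countable dense set of $f\in C^1(S^2)$.
\end{itemize}
Let $s<r$ be two such radii and let $A=\{s\leq|x|<r\}$. Subtracting \eqref{formula} at $s$ from \eqref{formula} at $r$ gives
$$
\int_{S^2}(h_r-h_s)f=\int_AX\cdot\nabla\psi+\sum_{c_i\in A}\sigma_i\psi(c_i)+\sum_k\big((\psi\mathbf 1_A)(b_k)-(\psi\mathbf 1_A)(a_k)\big).
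$$

For each pair with both points in $A$, join $a_k/|a_k|$ to $b_k/|b_k|$ by a shortest arc. The total length is at most $C\sum_k|b_k-a_k|<\infty$. The arcs therefore add up to an integer rectifiable current $I$ of finite mass, and these pairs contribute $\langle\partial I,f\rangle$. The points $c_i$, and the finitely many pairs with exactly one point in $A$, contribute a finite integer combination of Dirac masses. Finally, in polar coordinates,
$$
\int_AX\cdot\nabla\psi=\int_{S^2}\alpha\cdot\nabla f,\qquad\alpha(\omega):=\int_s^rt\,X^\top(t\omega)\,dt,
$$
where $X^\top$ is the component of $X$ orthogonal to $\omega$.

This proves \eqref{competitor} for a dense set of $f$, hence for all $f$. By H\"older's inequality, and since $t^p\leq2t^2$ on $[1/2,1]$,
$$
\|\alpha\|_{L^p}^p\leq(r-s)^{p-1}\int_{S^2}\int_s^rt^p|X(t\omega)|^p\,dt\,d\omega\leq2(r-s)^{p-1}\int_A|X|^p.
$$
The estimate follows.
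\end{proof}

\section{The boundary value}\label{secbdry}

\subsection{Preservation under weak convergence}\label{secclosed}

\begin{lemma}\label{weakd}
If $h^n,h\in\mathcal Y$ and $h^n\rightharpoonup h$ in $L^p(S^2)$, then $d(h^n,h)\to0$.
\end{lemma}

\begin{proof}
The integers $\int(h^n-h)$ tend to $0$, so they vanish for large $n$. Solve $-\Delta v_n=h^n-h$ with $\int v_n=0$. Then $v_n\rightharpoonup0$ in $W^{2,p}$, and $\nabla v_n\to0$ in $L^p$ by Rellich's theorem. Use $\alpha=\nabla v_n$ in \eqref{competitor}.
\end{proof}

\begin{proposition}\label{trace}
If $X_n\in\Fphi(B)$ and $X_n\rightharpoonup X$ in $L^p$, then $X\in\Fphi(B)$.
\end{proposition}

\begin{proof}
By Proposition \ref{strong}, $X\in\FZ(B)$. Let $M=\sup_n\|X_n\|_{L^p}$, and let $h^n_r$ and $h_r$ be the slices of $X_n$ and $X$. Letting $s\to1$ in Proposition \ref{holder}, we get
\begin{equation}\label{rate}
d(h_r^n,\phi)\leq2M(1-r)^{1-1/p}\qquad\text{for all $n$ and almost all }r\in]1/2,1[.
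\end{equation}

Take a countable set of smooth functions $f$ which is dense in $L^{p'}(S^2)$. By Proposition \ref{strong} and \eqref{radial}, along a diagonal subsequence we have $\int h^n_rf\to\int h_rf$ for all these $f$ and almost all $r\in]1/2,1[$. Along this subsequence, Fatou's lemma gives
$$
\int_{1/2}^1\liminf_n\|h_r^n\|_{L^p}^p\,dr\leq M^p.
$$
So for almost every $r$ a further subsequence of $(h_r^n)$, depending on $r$, is bounded in $L^p$, and therefore converges weakly to $h_r$. Lemma \ref{weakd}, \eqref{rate} and the triangle inequality now give
$$
d(h_r,\phi)\leq2M(1-r)^{1-1/p}
$$
for almost every $r\in]1/2,1[$. Hence $X\in\Fphi(B)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Uniqueness of the trace and the smooth case}
We have not needed the fact, proved in \cite{PR}, that $d$ separates points. It is what makes the boundary condition meaningful, so we include a direct proof.

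\begin{proposition}\label{nondeg}
If $h,h'\in\mathcal Y$ and $d(h,h')=0$, then $h=h'$.
\end{proposition}

\begin{proof}
Let $v$ be a polynomial which is not constant on $S^2$, and set $H(t)=\int_{\{v<t\}}(h-h')$. The level sets of $v$ have zero area, so $H$ is continuous. Test \eqref{competitor} with $f=\int_v^\infty g$, where $g\in C^\infty_c(\R)$. The left side is $\int gH$. By the area formula on the rectifiable set carrying $I$, the last two terms on the right add up to $\int gZ$, with $Z$ integer-valued. By the coarea formula, the first term is $\int gE$, with $\|E\|_{L^1}\leq\|\nabla v\|_{L^\infty}\|\alpha\|_{L^1}$. Neither $Z$ nor $E$ depends on $g$. Hence $H=Z+E$ almost everywhere, and
$$
\int_\R\dist(H(t),\Z)\,dt\leq C_v\,d(h,h')=0.
$$
Thus $H$ is continuous and integer-valued, and it vanishes for $t<\min v$. So $H\equiv0$. Choosing $g$ such that $f=v$, we find $\int(h-h')v=0$. These polynomials $v$ span a dense subspace of $C(S^2)$, so $h=h'$.
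\end{proof}

\begin{rmk}
The other two properties required of the trace in \cite[Section 5]{P} follow. By Proposition \ref{nondeg}, distinct boundary data give disjoint classes. If $X\in\FZ(B)$ is continuous near and up to $\partial B$, then $h_r\to X\cdot\nu$ uniformly, so by Lemma \ref{weakd} its trace is $X\cdot\nu$.
\end{rmk}

\section{The case of round spheres}\label{round}

For an open set $\Omega\subset\R^3$, let $\mathcal S^p(\Omega)$ be the class of $L^p$-vectorfields with integer flux through $\partial B_r(x)$ for every $x\in\Omega$ and almost every $r<\dist(x,\partial\Omega)$. This is the definition given in \cite{PR} and in the introduction of \cite{P}. Clearly $\FZ(B)\subset\mathcal S^p(B)$.

In \cite{P} the two classes are identified by means of the density theorem of Kessel and Rivi\`ere \cite{K,KR}: \emph{every element of $\mathcal S^p(B)$ is a strong $L^p$-limit of fields which are smooth off a finite set and whose divergence is a finite integer combination of Dirac masses.} Such fields satisfy Proposition \ref{equiv}(b), so their limits lie in $\FZ(B)$ by Proposition \ref{strong}. With the same identification, Theorem \ref{main} applies verbatim to $\mathcal S^p(B)$.

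We do not reprove that density theorem, and we note that the later detailed proofs \cite{C,CG} start from cubes. It serves only to match the two definitions, and is used nowhere in the preceding sections. The closure theorem of \cite{PR} does not need it even in its spherical form, because our count can be done with convolutions in place of grids.

\begin{proposition}
The class $\mathcal S^p(\Omega)$ is sequentially weakly closed in $L^p$.
\end{proposition}

\begin{proof}
Extend all fields by zero, and set $N_r[X](x)=\int_{\partial B_r(x)}X\cdot\nu$. Then
$$
N_r[X]=(\Div X)*\mathbf 1_{B_r},\qquad\|N_r[X]\|_{L^p}\leq4\pi r^2\|X\|_{L^p}.
$$
Let $X_n\in\mathcal S^p(\Omega)$ converge weakly to $X$. Call $r$ \emph{good} if all the $N_r[X_n]$ are integer-valued almost everywhere on $\Omega_r:=\{x\in\Omega:\dist(x,\partial\Omega)>r\}$. Almost every $r$ is good. For good $r$, the inequality $|m|\leq|m|^p$ for integers $m$ gives $\|N_r[X_n]\|_{L^1(\Omega_r)}\leq Cr^{2p}$.

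Fix a good $r$ and an open set $W\Subset\Omega_r$. Take $\epsilon<r$ such that $W\subset\Omega_{r+2\epsilon}$ and all the numbers $2^{-j}\epsilon$ are good. Put $\rho_\epsilon=\mathbf 1_{B_\epsilon}/|B_\epsilon|$ and $\kappa_\epsilon=\rho_\epsilon*\rho_\epsilon$. Writing $N_r$ for $N_r[X_n]$, we have
$$
N_r*(\kappa_\epsilon-\kappa_{\epsilon/2})=\left(\frac{N_\epsilon}{|B_\epsilon|}+\frac{N_{\epsilon/2}}{|B_{\epsilon/2}|}\right)*\Big(\mathbf 1_{B_r}*(\rho_\epsilon-\rho_{\epsilon/2})\Big).
$$
The first factor has norm at most $C\epsilon^{2p-3}$ in $L^1(\Omega_\epsilon)$. The second is bounded by $1$ and supported in $\{r-\epsilon\leq|x|\leq r+\epsilon\}$. So the left side has norm at most $C\epsilon^{2p-2}$ in $L^1(W)$. Summing over the scales $2^{-j}\epsilon$, we obtain
$$
\|N_r-N_r*\kappa_\epsilon\|_{L^1(W)}\leq C\epsilon^{2p-2},
$$
with $C$ independent of $n$ and $\epsilon$.

For fixed $\epsilon$, the functions $N_r[X_n]*\kappa_\epsilon$ are uniformly bounded and equi-Lipschitz. Hence $(N_r[X_n])$ is precompact in $L^1(W)$, and converges there to its weak limit $N_r[X]$. It follows that $N_r[X](x)\in\Z$ for almost every $(x,r)$ with $x\in\Omega_r$. This passes from almost every center to every center, because
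$$
\int_0^R\big|N_r[X](x)-N_r[X](x')\big|\,dr\leq\int_{B_R}|X(x+z)-X(x'+z)|\,dz
$$
and the right side tends to $0$ as $x'\to x$.
\end{proof}

\begin{thebibliography}{BBM}

\bibitem[AK]{AK} L. Ambrosio and B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. \textbf{185} (2000), 1--80.

\bibitem[B]{B} F. Bethuel, \emph{The approximation problem for Sobolev maps between two manifolds}, Acta Math. \textbf{167} (1991), 153--206.

\bibitem[BBM]{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{$H^{1/2}$ maps with values into the circle: minimal connections, lifting, and the Ginzburg--Landau equation}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{99} (2004), 1--115.

\bibitem[C]{C} R. Caniato, \emph{The strong $L^p$-closure of vector fields with finitely many integer singularities on $B^3$}, arXiv:2009.01050.

\bibitem[CG]{CG} R. Caniato and F. Gaia, \emph{Weak and strong $L^p$-limits of vector fields with finitely many integer singularities in dimension $n$}, arXiv:2210.04730.

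\bibitem[HR]{HR} R. Hardt and T. Rivi\`ere, \emph{Connecting topological Hopf singularities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{2} (2003), 287--344.

\bibitem[JS]{JS} R. L. Jerrard and H. M. Soner, \emph{The Jacobian and the Ginzburg--Landau energy}, Calc. Var. Partial Differential Equations \textbf{14} (2002), 151--191.

\bibitem[K]{K} T. Kessel, \emph{Singular bundles with $L^2$-bounded curvatures}, Ph.D. thesis, ETH Z\"urich, 2008.

\bibitem[KR]{KR} T. Kessel and T. Rivi\`ere, \emph{Singular bundles with bounded $L^2$-curvatures}, Boll. Unione Mat. Ital. (9) \textbf{1} (2008), 881--901.

\bibitem[P]{P} M. Petrache, \emph{Notes on a slice distance for singular $L^p$-bundles}, arXiv:1204.0175.

\bibitem[P1]{P1} M. Petrache, \emph{An integrability result for $L^p$-vector fields in the plane}, Adv. Calc. Var. \textbf{6} (2013), 299--319.

\bibitem[PR]{PR} M. Petrache and T. Rivi\`ere, \emph{Weak closure of singular abelian $L^p$-bundles in $3$ dimensions}, Geom. Funct. Anal. \textbf{21} (2011), 1419--1442.

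\bibitem[Po]{Po} A. C. Ponce, \emph{On the distributions of the form $\sum_i(\delta_{p_i}-\delta_{n_i})$}, J. Funct. Anal. \textbf{210} (2004), 391--435.

\bibitem[W]{W} B. White, \emph{The deformation theorem for flat chains}, Acta Math. \textbf{183} (1999), 255--271.

\end{thebibliography}

\end{document}
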